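\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\title{The optimal form of Kitaev's determinant theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thiang proved Kitaev's conjecture that $\det(UVU^{-1}V^{-1})=1$ when $(U-1)(V-1)$ and $(V-1)(U-1)$ are trace class. We find the exact decay condition behind this theorem. If the determinant is defined and the singular values $s_n$ of the compact operator $(U-1)(V-1)$ satisfy $\liminf n(s_1\cdots s_n)^{1/n}=0$, then the determinant is $1$. Every sequence violating this condition admits a counterexample. In particular, $s_n=o(1/n)$ suffices and $s_n=O(1/n)$ does not. The counterexamples also show that L.~G.~Brown's theorem on traces of finite-rank commutators fails for trace-class commutators. Finally, under Kitaev's original hypothesis we prove that the Steinberg symbol itself is trivial, answering a question of Thiang.
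\end{abstract}

\section{Introduction}

Let $\cH$ be a separable infinite-dimensional complex Hilbert space, $\cL$ its algebra of bounded operators, and $\cL^p$ the Schatten classes. Write $[A,B]=AB-BA$. For invertible $U,V\in\cL$, the Fredholm determinant $\det(UVU^{-1}V^{-1})$ is defined exactly when $[U,V]\in\cL^1$. It can take any nonzero value, by the Pincus--Helton--Howe formula \cite{HH,Eh}:
\begin{equation}\label{PHH}
[A,B]\in\cL^1\quad\Longrightarrow\quad [e^A,e^B]\in\cL^1
\ \text{ and }\ \det(e^Ae^Be^{-A}e^{-B})=e^{\Tr[A,B]}.
\end{equation}

\subsection*{Previously known results}

Kitaev \cite{Ki} suggested that the determinant equals $1$ under the condition
\begin{equation}\label{Kitaev}
(U-1)(V-1)\in\cL^1,\qquad (V-1)(U-1)\in\cL^1 .
\end{equation}
Elgart and Fraas \cite{EF} proved this assuming that \eqref{Kitaev} also holds for the pair $U^*,V$. Thiang \cite{Th} proved it in general, and his theorem is the strongest result on this problem that we know of. Note that \eqref{Kitaev} says precisely that the determinant is defined and $(U-1)(V-1)\in\cL^1$.

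In the opposite direction, Anderson's construction \cite{An} writes a rank-one projection as $[A,B]$ with $A\in\cL^p$, $B\in\cL^q$ whenever $1/p+1/q<1/2$. See Liu and Yang \cite{LY} for this form of the result and its extension to all operators in $\cL^r$, $r>2$. By \eqref{PHH}, the condition $(U-1)(V-1)\in\cL^r$ is therefore insufficient for $r>2$. Brown \cite{Br2} showed that Anderson's exponents cannot be improved: if $1/p+1/q\ge1/2$ and $[A,B]$ has \emph{finite rank}, then $\Tr[A,B]=0$. These results leave the range between $\cL^1$ and $\cL^2$ undecided.

\subsection*{New results}

For a nonincreasing null sequence $\mu=(\mu_n)_{n\ge1}$, put
\[
\gamma(\mu)=\liminf_{n\to\infty}\ n\,(\mu_1\cdots\mu_n)^{1/n}\in[0,\infty].
\]
For a compact operator $K$ with singular values $s_n(K)$, put $\gamma(K)=\gamma(s(K))$.

\begin{mainthm}\label{A}
\textup{(i)} Let $U,V\in\cL$ be invertible, with $[U,V]\in\cL^1$ and $K=(U-1)(V-1)$ compact. Then $\det(UVU^{-1}V^{-1})=e^\tau$ for some $\tau\in\C$ with
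\[
|\tau|\le 18\,\|(UV)^{-1}\|\,\gamma(K).
\]
In particular, $\det(UVU^{-1}V^{-1})=1$ whenever $\gamma(K)=0$.

\textup{(ii)} If $A,B\in\cL$, $[A,B]\in\cL^1$ and $AB$ is compact, then $|\Tr[A,B]|\le18\,\gamma(AB)$.
\end{mainthm}

If $\mu_n=o(1/n)$, then $(n!\,\mu_1\cdots\mu_n)^{1/n}\to0$, so $\gamma(\mu)=0$. Thus Theorem~\ref{A} contains Thiang's theorem and covers nonsummable rates such as $1/(n\log\log n)$.

It even covers some $K$ lying in no Schatten class. To build such a sequence, at stage $j$ choose the next term $\mu_n>0$ so small that $n(\mu_1\cdots\mu_n)^{1/n}<1/j$, and repeat that term at least $\mu_n^{-j}$ times.

The second theorem is a complete converse.

\begin{mainthm}\label{B}
Let $\mu$ be any nonincreasing null sequence with $\gamma(\mu)>0$, and let $1<p,q<\infty$ satisfy $1/p+1/q<1$.

\textup{(i)} There are $A\in\cL^p$ and $B\in\cL^q$ with
\[
[A,B]\in\cL^1,\qquad \Tr[A,B]=1,\qquad s_n(AB)=s_n(BA)=O(\mu_n).
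\]

\textup{(ii)} For every $c\in\C^\times$ there are invertible $U\in1+\cL^p$ and $V\in1+\cL^q$ such that $[U,V]\in\cL^1$, both $(U-1)(V-1)$ and $(V-1)(U-1)$ have singular values $O(\mu_n)$, and $\det(UVU^{-1}V^{-1})=c$.
\end{mainthm}

A two-sided ideal containing $K$ contains every operator with singular values $O(s_n(K))$. So Theorems \ref{A} and \ref{B} identify all ideals that can replace the trace class in Kitaev's criterion.

\begin{cor}
For a proper two-sided ideal $\cJ\subset\cL$, the following are equivalent.
\begin{enumerate}
\item $\det(UVU^{-1}V^{-1})=1$ for all invertible $U,V$ with $[U,V]\in\cL^1$ and $(U-1)(V-1)\in\cJ$.
\item $\Tr[A,B]=0$ for all $A,B\in\cL$ with $[A,B]\in\cL^1$ and $AB\in\cJ$.
\item $\gamma(K)=0$ for every $K\in\cJ$.
\end{enumerate}
These statements hold for $\cJ=\{K:s_n(K)=o(1/n)\}$. They fail for $\cJ=\{K:s_n(K)=O(1/n)\}$, and hence for every $\cL^r$ with $r>1$.
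\end{cor}

Together with H\"older's inequality, the two theorems also settle the trace-class version of Brown's problem. The threshold is $1$ instead of $1/2$.

\begin{cor}
Let $1<p,q<\infty$. Every trace-class commutator $[A,B]$ with $A\in\cL^p$ and $B\in\cL^q$ has trace zero if and only if $1/p+1/q\ge1$.
\end{cor}

In particular, a trace-class commutator with one Hilbert--Schmidt factor can have nonzero trace. This is known to be impossible under normality assumptions on the other factor; see Kittaneh \cite{Kt}.

Our last theorem strengthens the conclusion of Thiang's theorem. The determinant factors through the relative algebraic $K$-group $K_1(\cL,\cL^1)$, on which it has an uncountable kernel \cite{AV}. Thiang \cite[Remark 3.2]{Th} asked whether \eqref{Kitaev} already forces triviality in $K$-theory. It does.

\begin{mainthm}\label{C}
Let invertible $U,V\in\cL$ satisfy \eqref{Kitaev}, and let $u,v$ be their images in $\cL/\cL^1$. Then the class of $UVU^{-1}V^{-1}$ in $K_1(\cL,\cL^1)$ and the Steinberg symbol $\{u,v\}\in K_2(\cL/\cL^1)$ are both trivial.
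\end{mainthm}

\subsection*{Sources of the methods and standard facts}

The growth argument for Theorem~\ref{A} follows the classical use of entire functions for Lidskii's theorem and perturbation determinants \cite{GK}. Logarithmic sums and geometric means of singular values also govern the work of Kalton \cite{Ka2} and Sukochev--Zanin \cite{SZ} on spectrality of traces. Theorem~\ref{B} rests on a construction with companion matrices on a binary tree. Theorem~\ref{C} uses a theorem of Kalton \cite{Ka1} and the deformation argument of Kashiwara and Vergne \cite{KV}.

We use the basic properties of Fredholm determinants and the inequalities \cite{GK,Si}
\begin{equation}\label{std}
s_{i+j-1}(X+Y)\le s_i(X)+s_j(Y),\qquad |\det(1+X)|\le\prod_j(1+s_j(X)).
\end{equation}
If $AB$ and $BA$ are compact, they have the same nonzero eigenvalues with the same algebraic multiplicities. Indeed, $B$ and $A$ inject the corresponding generalized eigenspaces into each other.

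\section{An algebraic reduction}

Let $U,V$ be invertible, with $[U,V]\in\cL^1$ and $K=(U-1)(V-1)$ compact. Then $U+V-1=UV-K$ is Fredholm of index zero. Choose a finite-rank operator $F$ that maps its kernel isomorphically onto the orthogonal complement of its range, and vanishes on the orthogonal complement of its kernel. If $\|F\|$ is small, then
\[
U_1=U+F\qquad\text{and}\qquad W=U_1+V-1
\]
are both invertible. With $h=U_1U^{-1}\in1+\cL^1$, we have
\begin{equation}\label{perturb}
U_1VU_1^{-1}V^{-1}=h\,(UVU^{-1}V^{-1})\,(Vh^{-1}V^{-1}).
\end{equation}
In particular, the two multiplicative commutators have the same determinant.

\begin{lem}\label{reduction}
Put $a=U_1-1$, $b=V-1$, $A=W^{-1}aU_1$ and $B=U_1^{-1}b$. Then
\[
AB=W^{-1}ab,\qquad BA=W^{-1}ba,\qquad [A,B]\in\cL^1 .
\]
Moreover, $1+AB$ and $1+BA$ are invertible, and
\[
U_1VU_1^{-1}V^{-1}=W(1+AB)(1+BA)^{-1}W^{-1}.
\]
\end{lem}

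\begin{proof}
The formula for $AB$ is immediate. Since $b=W-U_1$,
\[
bW^{-1}U_1=U_1-U_1W^{-1}U_1=U_1W^{-1}b .
\]
Hence $BA=U_1^{-1}(bW^{-1}U_1)a=W^{-1}ba$, and $[A,B]=W^{-1}[U_1,V]\in\cL^1$. Finally, $W=1+a+b$ gives $1+AB=W^{-1}U_1V$ and $1+BA=W^{-1}VU_1$.
\end{proof}

\section{Proof of Theorem \ref{A}}

For compact $K$, define
\[
N_K(r)=\sum_j\log^+\!\big(r\,s_j(K)\big),\qquad
\ell(K)=\liminf_{r\to\infty}\frac{N_K(r)}r .
\]
We need two properties of $\ell$. The first is
\begin{equation}\label{ell1}
\ell(K)\le\gamma(K)/e .
\end{equation}
Both sides vanish if $K$ has finite rank. Otherwise write $s_n=s_n(K)$ and $\bar s_n=(s_1\cdots s_n)^{1/n}$. At $r=1/s_n$ we have $N_K(r)/r=ns_n\log(\bar s_n/s_n)\le n\bar s_n/e$, which proves \eqref{ell1}.

The second is that, for bounded $Y\neq0$ and $F$ of finite rank $d$,
\begin{equation}\label{ell2}
\ell(YK+F)\le\|Y\|\,\ell(K).
\end{equation}
Indeed, $s_{j+d}(YK+F)\le\|Y\|s_j(K)$, so $N_{YK+F}(r)\le N_K(\|Y\|r)+O(\log r)$.

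\begin{prop}\label{growth}
Let $S,T$ be compact operators with the same nonzero eigenvalues and algebraic multiplicities. Suppose that $C=S-T\in\cL^1$ and $\ell(S)<\infty$. Then $|\Tr C|\le48\,\ell(S)$, and
\[
\det\big((1+zS)(1+zT)^{-1}\big)=e^{z\Tr C}
\]
whenever $1+zT$ is invertible.
\end{prop}

\begin{proof}
Denote the determinant by $\Delta(z)$, and fix $r>0$. Split the Schmidt expansion as $S=S_0+S_1$, where $S_0$ contains the singular values greater than $1/(2r)$. Then $\|S_1\|\le1/(2r)$, so the functions
\begin{align*}
f(z)&=\det\big((1+zS)(1+zS_1)^{-1}\big)=\det\big(1+zS_0(1+zS_1)^{-1}\big),\\
g(z)&=\det\big((1+zT)(1+zS_1)^{-1}\big)=\det\big(1+z(S_0-C)(1+zS_1)^{-1}\big)
\end{align*}
are holomorphic for $|z|<2r$. They satisfy $f(0)=g(0)=1$ and $\Delta=f/g$. Since $r$ is arbitrary, $\Delta$ is meromorphic on $\C$.

Away from the points $-1/\lambda$, where $\lambda\ne0$ is an eigenvalue, $\Delta$ is holomorphic and nonzero, with
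\[
\Delta'(z)/\Delta(z)=\Tr\big(S(1+zS)^{-1}-T(1+zT)^{-1}\big).
\]
The residue of $S(1+zS)^{-1}$ at $-1/\lambda$ is the Riesz projection of $S$ at $\lambda$, and likewise for $T$. These projections have equal rank, so $\Delta$ has order zero at $-1/\lambda$. Thus $\Delta=e^{\eta}$ for an entire function $\eta(z)=\sum_{k\ge1}\eta_kz^k$, with $\eta_1=\Tr C$.

On $|z|=r$ we have $\|z(1+zS_1)^{-1}\|\le2r$. Also $1+2rs\le4rs$ for $s>1/(2r)$. By \eqref{std}, on this circle
\[
\log^+|f|\le N_S(4r),\qquad
\log^+|g|\le2N_S(4r)+2\sum_j\log\big(1+2rs_j(C)\big).
\]
The last sum is $o(r)$ as $r\to\infty$, by dominated convergence.

By Jensen's formula, the mean of $\log|f|$ over the circle is nonnegative. So the mean of $\big|\log|f|\big|$ is at most twice the mean of $\log^+|f|$. The same holds for $g$. Since $\operatorname{Re}\eta=\log|f|-\log|g|$, for every $k\ge1$ we get
\[
|\eta_k|r^k=\Big|\frac1\pi\int_0^{2\pi}\operatorname{Re}\eta(re^{i\vartheta})\,e^{-ik\vartheta}\,d\vartheta\Big|
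\le12N_S(4r)+o(r).
\]
Divide by $r$ and take the lower limit. This gives $\eta_k=0$ for $k\ge2$ and $|\eta_1|\le48\,\ell(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that the relevant value of $\gamma$ is finite. Part (ii) follows from Proposition~\ref{growth} with $S=AB$ and $T=BA$, from \eqref{ell1}, and from $48/e<18$.

For (i), take $A,B$ from Lemma~\ref{reduction}. The operator $ab-K$ has finite rank, and $W^{-1}-(UV)^{-1}$ is compact. So for each $\eps>0$ we can write $AB=W^{-1}ab$ as $YK$ plus a finite-rank operator, with $0<\|Y\|\le\|(UV)^{-1}\|+\eps$. By \eqref{ell1} and \eqref{ell2},
\[
\ell(AB)\le\|(UV)^{-1}\|\,\gamma(K)/e .
\]
By \eqref{perturb}, Lemma~\ref{reduction} and Proposition~\ref{growth} at $z=1$, the number $\tau=\Tr[A,B]$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{B}}

We attach a finite set of eigenvalues to each edge of a binary tree. At each vertex we place a companion matrix whose eigenvalues are those of the adjacent edges. Each eigenvalue then occurs at two neighbouring vertices, which lets us factor the direct sum of these matrices. The eigenvalues are chosen so that this direct sum is a weighted shift plus a trace-class operator, and only the root contributes to the trace. A diagonal similarity then adapts the weights of the shift to $\mu$.

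Fix $\theta$ with $1/p<\theta<1-1/q$. A parameter $\delta\in(0,1]$ will be fixed in \eqref{delta}. The notation $\lesssim$ allows constants depending on $\mu$ and the fixed parameters, but not on the running indices, vertices or edges.

\subsection{Polynomials on a tree}

For $k\ge0$, put
\[
m_k=2+\lfloor\delta k\rfloor,\qquad
\eps_k=\frac{2^{-k}}{m_k},\qquad
t_k=\frac{(-1/2)^k}{20}.
\]
Then $m_k\le m_{k+1}\le\frac32m_k$, $\ 2\le\eps_k/\eps_{k+1}\le3$, and $t_k+2t_{k+1}=0$.

Consider the infinite binary tree with root $o$. It has $2^k$ vertices $v$ of level $|v|=k$. An edge $e$ has level $|e|=k$ if it joins levels $k-1$ and $k$. Proceeding from the root, choose labels $\rho_e\in\{1,10^2,10^4\}$ so that edges sharing a vertex have different labels. For an edge $e$ of level $k$, define
\[
r_e=\rho_e\eps_k,\qquad
\psi_e(z)=\sum_{j=0}^{m_k-1}\frac{(t_kz)^j}{j!}+(r_ez)^{m_k},\qquad
\chi_e(x)=x^{m_k}\psi_e(1/x).
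\]
Thus $\chi_e$ is monic of degree $m_k$.

\begin{lem}\label{roots}
All roots of $\chi_e$ lie in the annulus $r_e/2<|x|<2r_e$.
\end{lem}

\begin{proof}
Write $m=m_k$, $t=t_k$, $r=r_e$ and $E(u)=\sum_{j<m}u^j/j!$. Note that $|t|\le mr/20$.

On $|z|=2/r$ we have $|E(tz)|\le\exp(m/10)<2^m=|rz|^m$. By Rouch\'e's theorem, all $m$ roots of $\psi_e$ lie in $|z|<2/r$.

If $|z|\le1/(2r)$, then $u=tz$ satisfies $|u|\le m/40$. Using $m!\ge m^m\exp(-m)$, we get
\[
|E(u)-\exp u|\le\frac{|u|^m\exp|u|}{m!}\le10^{-m}.
\]
Hence $|\psi_e(z)|\ge\exp(-m/40)-10^{-m}-2^{-m}>0$.
\end{proof}

Let $v$ be a vertex of level $k$. The radii $r_e$ of the edges at $v$ lie in $[\eps_k/3,10^4\eps_k]$, and any two differ by a factor of at least $100/3$. So the annuli
\[
\Omega_e=\{r_e/4\le|x|\le4r_e\},\qquad e\ni v,
\]
are disjoint, and the polynomials $\chi_e$, $e\ni v$, are pairwise coprime. Put
\[
\chi_v(x)=\prod_{e\ni v}\chi_e(x)=x^d+c_1x^{d-1}+\dots+c_d,\qquad d\le4m_k .
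\]
With $M=2\cdot10^4$, all roots of $\chi_v$ have modulus at most $M\eps_k$. Therefore
\begin{equation}\label{coef1}
|c_j|\le\binom dj(M\eps_k)^j .
\end{equation}
If $v\ne o$, then $\prod_{e\ni v}\psi_e(z)\equiv\exp((t_k+2t_{k+1})z)=1$ modulo $z^{m_k}$. Hence
\begin{equation}\label{coef2}
c_1=\dots=c_{m_k-1}=0\qquad(v\ne o).
\end{equation}
At the root, in contrast, $c_1=2t_1=-1/20$.

\subsection{Companion matrices and their intertwiners}

Let $R=32M$. For a vertex or edge $\alpha$ of level $k$, let $H_\alpha=\C[x]/(\chi_\alpha)$, with orthonormal basis
\[
\big(x/(R\eps_k)\big)^j,\qquad0\le j<\deg\chi_\alpha .
\]
Let $X_v$ be multiplication by $x$ on $H_v$. In this basis, $X_v=Q_v+Z_v$, where $Q_v$ is $R\eps_k$ times the nilpotent forward shift. Only the last column of $Z_v$ is nonzero, and its entries are the numbers $-R\eps_k\,c_j(R\eps_k)^{-j}$.

For $v\ne o$, \eqref{coef1} and \eqref{coef2} give
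\[
\|Z_v\|\le R\eps_k\,2^d\,32^{-m_k}\le R\eps_k2^{-m_k}.
\]
Also $\Tr Z_v=\Tr X_v=-c_1$ at every vertex. Consequently
\begin{equation}\label{Z}
\begin{gathered}
\|X_v\|\lesssim2^{-|v|},\qquad \|Z_v\|\lesssim2^{-(1+\delta)|v|},\qquad \operatorname{rank}Z_v\le1,\\
\Tr Z_o=\tfrac1{20},\qquad \Tr Z_v=0\quad(v\ne o).
\end{gathered}
\end{equation}

The Chinese remainder theorem gives a $\C[x]$-module isomorphism $\Pi_v:H_v\to\bigoplus_{e\ni v}H_e$.

\begin{lem}\label{CRT}
There is an absolute constant $C_0>1$, independent of $\delta$, such that $\|\Pi_v^{\pm1}\|\le C_0^{m_{|v|}}$ for all $v$.
\end{lem}

\begin{proof}
Let $k=|v|$ and $m=m_k$. Call a bound \emph{moderate} if it has the form $C^m$ with $C$ absolute. Use $x/\eps_k$ as the variable, and normalize the polynomials to be monic again. The radii $r_e$ now lie in $[1/3,10^4]$, and all degrees are at most $4m$. The norms of $H_v$ and $H_e$ are therefore equivalent, with moderate constants, to the $\ell^1$ norm of the coefficients of the representative of least degree.

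For $e\ni v$, $\chi\in\{\chi_e,\chi_v\}$ and a polynomial $f$, consider Hermite's interpolation integral
\[
(I_{e,\chi}f)(x)=\frac1{2\pi i}\int_{\partial\Omega_e}
\frac{\chi(\zeta)-\chi(x)}{\zeta-x}\,\frac{f(\zeta)}{\chi(\zeta)}\,d\zeta .
\]
It equals $\chi$ times the sum of the principal parts of $f/\chi$ at its poles in $\Omega_e$. So it is the polynomial of degree less than $\deg\chi$ that is congruent to $f$ modulo $\chi_e$ and to $0$ modulo $\chi/\chi_e$. Thus
\[
\Pi_vf=(I_{e,\chi_e}f)_{e\ni v},\qquad
\Pi_v^{-1}\big((f_e)_{e\ni v}\big)=\sum_{e\ni v}I_{e,\chi_v}f_e .
\]

By Lemma~\ref{roots} and the disjointness of the annuli, every root of $\chi_v$ is at distance at least $1/12$ from $\partial\Omega_e$. So $|\chi(\zeta)|^{-1}\le12^{4m}$ on the contour. The contour has bounded length and lies in $|\zeta|\le2M$. The coefficients of $\chi$ have $\ell^1$ norm at most $(1+M)^{4m}$. Hence, on the contour, the coefficients in $x$ of the divided difference are moderately bounded, and so is $|f(\zeta)|/\|f\|_{\ell^1}$ when $\deg f<4m$. Each $I_{e,\chi}$ therefore has moderate norm.
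\end{proof}

For an edge $e=\{v,w\}$, taken in either orientation, define $T_{wv}:H_v\to H_w$ as follows: reduce modulo $\chi_e$, then embed $H_e$ in $H_w$ by $\Pi_w^{-1}$. By construction,
\begin{equation}\label{T}
T_{wv}X_v=X_wT_{wv},\qquad
T_{uw}T_{wv}=0\ \ (u\ne v),\qquad
\sum_{w\sim v}T_{vw}T_{wv}=1_{H_v}.
\end{equation}
With the absolute constant $\kappa=2\log_2C_0$, Lemma~\ref{CRT} gives
\begin{equation}\label{Tnorm}
\|T_{wv}\|\le C_0^{2m_{|e|}}\lesssim2^{\kappa\delta|e|}.
\end{equation}
We now fix $\delta$ so small that
\begin{equation}\label{delta}
(\kappa+1)\delta<\min\{\theta-1/p,\ 1-\theta-1/q\}.
\end{equation}

\subsection{Adapting harmonic weights to $\mu$}

The next lemma is the only place where the hypothesis $\gamma(\mu)>0$ is used.

\begin{lem}\label{weights}
Let $L\ge1$ be an integer. Then $\mu_n\gtrsim n^{-1-1/L}$. Moreover, there are numbers $g_n>0$ with $g_n^{\pm1}\lesssim n^{1/L}$ such that the sequence
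\[
\omega_n=\frac{g_{n+1}}{n\,g_n}
\]
tends to zero and its nonincreasing rearrangement satisfies $\omega_n^*\lesssim\mu_{2n}$.
\end{lem}

\begin{proof}
There is $c>0$ with $\mu_1\cdots\mu_n\ge(c/n)^n$ for all $n$. The first claim follows from
\[
\mu_1^n\mu_n^{Ln}\ge\mu_1\cdots\mu_{(L+1)n}\ge\Big(\frac c{(L+1)n}\Big)^{(L+1)n}.
\]
Put $P=2(L+1)$. By monotonicity,
\[
\prod_{j=1}^n\mu_{Pj}\ge\Big(\prod_{i=P+1}^{P(n+1)}\mu_i\Big)^{1/P}
\ge\mu_1^{-1}\Big(\frac c{P(n+1)}\Big)^{n+1}.
\]
So for a large constant $C$, the sequence $\nu_n=C\mu_{Pn}$ satisfies $\nu_1\cdots\nu_n\ge1/n!$ for all $n$. Put $y_n=\log(n\nu_n)$ and $y_n^\pm=\max(\pm y_n,0)$. Then
\[
\sum_{j\le n}y_j\ge0,\qquad
y_n^+\le\log n+O(1),\qquad
y_n^-\le L^{-1}\log n+O(1).
\]

Set $x_1=0$, and define $x_{n+1}$ and $\pi(n)$ recursively by two rules.
\begin{itemize}
\item[(a)] If $x_n\ge0$, put $x_{n+1}=x_n-y_n^-$ and $\pi(n)=n$.
\item[(b)] If $x_n<0$, choose an index $j<n$ with $y_j>0$ that has so far been chosen under rule (b) fewer than $L$ times. Put $x_{n+1}=x_n+y_j/L$ and $\pi(n)=j$.
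\end{itemize}
The choice in (b) is always possible. Otherwise every $j<n$ with $y_j>0$ would already have been chosen $L$ times, giving $x_n\ge\sum_{j<n}y_j^+-\sum_{j<n}y_j^-\ge0$.

By induction,
\[
-\max_{j\le n}y_j^-\le x_{n+1}\le L^{-1}\max_{j\le n}y_j^+ .
\]
So $g_n=\exp x_n$ satisfies $g_n^{\pm1}\lesssim n^{1/L}$.

In case (a), $\omega_n=\exp(-y_n^-)/n\le\nu_n$. In case (b), $\omega_n=\exp(y_j/L)/n\le\exp(y_j)/j=\nu_j$. Thus $\omega_n\le\nu_{\pi(n)}$ for all $n$. Since $\pi$ takes each value at most $L+1$ times, $\omega_n\to0$ and $\omega_n^*\le\nu_{\lceil n/(L+1)\rceil}\le C\mu_{2n}$.
\end{proof}

\subsection{The operators}

Identify $\cH$ with the Hilbert direct sum $\bigoplus_vH_v$ over all vertices. All operators below are first defined on the algebraic direct sum, which they preserve. Let $X$, $Q$, $Z$ be the direct sums of the $X_v$, $Q_v$, $Z_v$.

Define $A_0$ and $B_0$ by their blocks from $H_v$ to $H_w$:
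\[
(A_0)_{wv}=2^{-\theta|e|}\,T_{wv},\qquad
(B_0)_{wv}=2^{\theta|e|}\,T_{wv}X_v\qquad\text{if }e=\{v,w\}\text{ is an edge}.
\]
All other blocks are zero. By \eqref{T},
\[
A_0B_0=B_0A_0=X=Q+Z .
\]

List the basis vectors of $\cH$ as $\xi_1,\xi_2,\dots$, level by level and vertex by vertex, in order of increasing degree within each $H_v$. If $\xi_n$ belongs to level $k$, then
\begin{equation}\label{count}
n\le\sum_{l\le k}2^l\cdot4m_l\le8/\eps_k\lesssim4^k .
\end{equation}
In particular, $Q\xi_n=q_n\xi_{n+1}$ with $0\le q_n\le8R/n$.

Apply Lemma~\ref{weights} with $L\ge8/\delta$. Define three commuting diagonal operators by
\[
G\xi_n=g_n\xi_n,\qquad
\Gamma\xi_n=(-1)^n\xi_n,\qquad
\Sigma|_{H_v}=(-1)^{|v|}.
\]
By \eqref{count}, $\|G^{\pm1}|_{H_v}\|\lesssim2^{\delta|v|/4}$. Set
\[
A=G\Sigma A_0\Gamma G^{-1},\qquad B=G\Gamma B_0G^{-1},\qquad
\widetilde Q=GQG^{-1},\qquad\widetilde Z=GZG^{-1}.
\]

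\paragraph{Schatten classes.}
Let $A^{(k)}$ and $B^{(k)}$ consist of the blocks of $A$ and $B$ belonging to edges of level $k\ge1$. They have rank $\lesssim k2^k$, and at most three nonzero blocks in each block row and column. By \eqref{Z} and \eqref{Tnorm},
\[
\|A^{(k)}\|_p\lesssim(k2^k)^{1/p}\,2^{-(\theta-(\kappa+1)\delta)k},\qquad
\|B^{(k)}\|_q\lesssim(k2^k)^{1/q}\,2^{-(1-\theta-(\kappa+1)\delta)k}.
\]
Both bounds are summable in $k$, by \eqref{delta}. Hence $A$ and $B$ extend to operators in $\cL^p$ and $\cL^q$.

\paragraph{The products.}
The operator $\widetilde Q$ is a weighted shift with weights at most $8R\omega_n$. Hence $s_n(\widetilde Q)\lesssim\mu_{2n}$.

By \eqref{Z}, $\widetilde Z$ is a direct sum of operators of rank at most one. At level $k$ there are $2^k$ of them, each of norm $\lesssim2^{-(1+\delta/2)k}$. Using the first claim of Lemma~\ref{weights}, we get
\[
s_n(\widetilde Z)\lesssim n^{-1-\delta/2}\lesssim\mu_{2n}.
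\]
In particular, $\widetilde Z\in\cL^1$. By \eqref{std}, $s_{2n-1}(\widetilde Q+\widetilde Z)\lesssim\mu_{2n}$, and so $s_n(\widetilde Q+\widetilde Z)\lesssim\mu_n$.

Since $B_0$ changes the parity of the level, it anticommutes with $\Sigma$. Therefore
\[
AB=\Sigma(\widetilde Q+\widetilde Z),\qquad
BA=-\Sigma\Gamma(\widetilde Q+\widetilde Z)\Gamma .
\]
These identities extend to $\cH$ by continuity. As $\Sigma$ and $\Gamma$ are unitary, $s_n(AB)=s_n(BA)\lesssim\mu_n$.

\paragraph{The commutator.}
Because $\widetilde Q$ is a weighted shift, $\Gamma\widetilde Q\Gamma=-\widetilde Q$. Hence
\[
[A,B]=\Sigma\big(\widetilde Z+\Gamma\widetilde Z\Gamma\big)\in\cL^1 .
\]
The block of $\widetilde Z$ at $v$ is similar to $Z_v$. So \eqref{Z} gives
\[
\Tr[A,B]=2\sum_v(-1)^{|v|}\Tr Z_v=\tfrac1{10}.
\]
Replacing $A$ by $10A$ proves (i).

For (ii), take $A,B$ as in (i), choose $\tau$ with $e^\tau=c$, and put $U=e^{\tau A}$, $V=e^B$. Then $U-1\in\cL^p$ and $V-1\in\cL^q$. With the entire function $\phi(z)=(e^z-1)/z$,
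\[
(U-1)(V-1)=\tau\,\phi(\tau A)\,AB\,\phi(B),\qquad
(V-1)(U-1)=\tau\,\phi(B)\,BA\,\phi(\tau A).
\]
Both have singular values $O(\mu_n)$. By \eqref{PHH}, $[U,V]\in\cL^1$ and $\det(UVU^{-1}V^{-1})=c$. \qed

\section{Proof of Theorem \ref{C}}

We write $K$-groups multiplicatively and use the following published results.

\begin{itemize}
\item[(K1)] The group $K_1(\cL,\cL^1)=\mathrm{GL}(\cL,\cL^1)/\mathrm E(\cL,\cL^1)$ is abelian, and classes in it are invariant under conjugation by $\mathrm{GL}(\cL)$. In particular, $[g\oplus h]=[g][h]$. This is the relative Whitehead lemma \cite[\S2.5]{Ro}.

\item[(K2)] The sequence $K_2(\cL)\to K_2(\cL/\cL^1)\xrightarrow{\partial}K_1(\cL,\cL^1)$ is exact \cite[\S4.3]{Ro}. The group $K_2(\cL)$ is trivial, since $\cL$ is an infinite sum ring \cite{Wa}. So $\partial$ is injective. Moreover, $\partial\{u,v\}=[UVU^{-1}V^{-1}]$; see \cite{Br1} and \cite[\S3.1]{Th}.

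\item[(K3)] (Kalton \cite{Ka1}.) Let $T$ be trace class. List its nonzero eigenvalues $\lambda_n$ with algebraic multiplicity in order of nonincreasing modulus, padding with zeros if necessary. Then $T$ is a finite sum of commutators $[X,Y]$, with $X$ trace class and $Y$ bounded, if and only if $\sum_n|\lambda_1+\dots+\lambda_n|/n<\infty$.
\end{itemize}

To pass from additive to multiplicative commutators we use the next lemma. It comes from the argument of \cite{KV}; we include a proof for Banach algebras.

\begin{lem}\label{KVlemma}
If $X,Y$ are sufficiently small elements of a unital Banach algebra, there are invertible $g,h$ with $e^{X+Y}=(ge^Xg^{-1})(he^Yh^{-1})$.
\end{lem}

\begin{proof}
Group the terms of Dynkin's form of the Campbell--Hausdorff series by their outermost bracket. This gives
\[
\log(e^ye^x)=x+y+[x,P(x,y)]+[y,Q(x,y)],
\]
where $P,Q$ are noncommutative power series without constant term, absolutely convergent near $0$. With $\phi(z)=(e^z-1)/z$, put
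\[
F=-\phi(-t\ad x)^{-1}\,t^{-1}P(tx,ty),\qquad
G=-\phi(t\ad y)^{-1}\,t^{-1}Q(tx,ty).
\]
These are bounded analytic functions of $(t,x,y)$ for $|t|<2$ and small $x,y$. For small $X,Y$, the system
\[
x'=[F,x],\qquad y'=[G,y],\qquad x(0)=X,\quad y(0)=Y
\]
therefore has a solution on $[0,1]$ that stays small. Along this solution, solve $g'=Fg$ and $h'=Gh$ with $g(0)=h(0)=1$. Then $g,h$ are invertible, $x=gXg^{-1}$ and $y=hYh^{-1}$.

Let $w(t)=e^{tx(t)}e^{ty(t)}$. Differentiation gives
\begin{align*}
e^{-tx}w'e^{-ty}&=x+y+(e^{-t\ad x}-1)F+(1-e^{t\ad y})G\\
&=x+y+[x,P(tx,ty)]+[y,Q(tx,ty)]=t^{-1}\log(e^{ty}e^{tx}).
\end{align*}
Thus $w'=t^{-1}(\log w)w$. In particular, $w'$ commutes with $w$, so $(\log w)'=t^{-1}\log w$. Hence $t^{-1}\log w$ is constant on $(0,1]$. Its limit at $0$ is $X+Y$, so $w(1)=e^{X+Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Define $\mathcal E:\cL^1(\cH\oplus\cH)\to K_1(\cL,\cL^1)$ by $\mathcal E(X)=[e^X]$. By (K1), $\mathcal E$ is invariant under similarity. We have $\mathcal E(X)=\mathcal E(X/n)^n$ for all $n$. So Lemma~\ref{KVlemma}, applied to $X/n$ and $Y/n$ for large $n$, gives
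\[
\mathcal E(X+Y)=\mathcal E(X)\,\mathcal E(Y).
\]
If $X$ is trace class and $Y$ is bounded and invertible, then $XY$ and $YX$ are similar, so $\mathcal E([X,Y])=1$. Adding a scalar to $Y$ removes the invertibility assumption. Thus $\mathcal E$ is trivial on all the sums of commutators in (K3).

Now assume \eqref{Kitaev}, and take $A,B$ from Lemma~\ref{reduction}. Both $AB$ and $BA$ are trace class. The invertible operators $1+AB$ and $1+BA$ have the same countable spectrum. Cut the plane along a ray from $0$ that avoids this spectrum, and choose the branch of the logarithm with $\log1=0$. Then
\[
\Lambda=\log(1+AB)\oplus\big(-\log(1+BA)\big)
\]
is trace class.

Since $AB$ and $BA$ have the same nonzero eigenvalues with multiplicity, the eigenvalues of $\Lambda$ can be listed by nonincreasing modulus as $\beta_1,-\beta_1,\beta_2,-\beta_2,\dots$, where $\sum_j|\beta_j|<\infty$. The partial sums of this list are $\beta_1,0,\beta_2,0,\dots$. So (K3) applies, and $\mathcal E(\Lambda)=1$. By \eqref{perturb}, Lemma~\ref{reduction} and (K1),
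\[
[UVU^{-1}V^{-1}]=[1+AB]\,[1+BA]^{-1}=\mathcal E(\Lambda)=1 .
\]
By (K2), $\{u,v\}=1$ as well.
\end{proof}

\end{document}
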